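\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}

\title{A Short Derivation of the Clamped Biot-Kirchhoff-Love Poroelastic Plate Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marciniak-Czochra and Mikeli\'c showed that the displacement, the pressure and the stress in a thin clamped Biot plate converge strongly, uniformly in time, to those of the Biot-Kirchhoff-Love model. We give a short and self-contained proof of their theorem. The plate solution, with its pressure and transverse strain projected on the low horizontal frequencies, is inserted into the three-dimensional equations. One estimate, uniform in the thickness, bounds the error by the residuals, and the residuals tend to zero. The same estimate gives the well-posedness of both problems. We take no weak limits and use no additional regularity of the plate solution.
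\bigskip

{\bf AMS classcode} 35B25; 74F10; 74K20; 76S05
\end{abstract}

\section{Introduction}

A thin plate is a body whose thickness is small compared with its other dimensions, and a plate theory describes its deformation by fields on the mid-surface. The classical theory for elastic plates, due to Kirchhoff and Love, supposes that normal fibers stay straight and normal and that the transverse stresses can be neglected.

This theory has been justified in two ways. The approach of Ciarlet and Destuynder \cite{CD,Ciarlet} rescales the plate to a fixed domain, identifies the weak limit of the solutions, and then shows that the convergence is strong. The approach of Morgenstern \cite{Morg} compares the three-dimensional solution directly with a corrected plate solution, by means of the Prager-Synge principle. We refer to \cite{BSS,RS} for its modern form.

In a {\bf poroelastic} plate the elastic skeleton is saturated by a viscous fluid, and the pore pressure is a further unknown. Biot \cite{Biot64} and Taber \cite{Taber} proposed models based on mechanical hypotheses. Marciniak-Czochra and Mikeli\'c \cite{MM} derived the plate equations rigorously from the quasi-static Biot system, on the time scale of diffusion across the thickness. Their result was extended to flexural shells by Mikeli\'c and Tamba\v ca \cite{MT}. Other time scales were treated earlier for thermoelastic plates \cite{BF} and later for gels \cite{PT}. A more general model was obtained from the pore scale by Bu\v zan\v ci\'c, Hern\'andez-Llanos, Vel\v ci\'c and \v Zubrini\'c \cite{BHVZ}.

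The proofs in \cite{MM,MT,BHVZ} follow the first approach. In \cite{MM} one derives a priori bounds, extracts a subsequence, identifies the weak limits of the strains and of the pressure, and proves uniqueness for the limit system. Strong convergence then requires a corrector, a second energy equality, and a repetition of the estimates for the time derivatives. In \cite{BHVZ} it follows from compactness and an energy equality for the limit problem.

In this paper we prove the convergence theorems of \cite{MM} by the second approach, which needs one estimate and one computation of residuals.

\section{Setting of the problem}

The plate occupies $\omega_L\times(-\ell/2,\ell/2)$, where $\omega_L$ has size $L$, and $\ep=\ell/(2L)$. The displacement $\bu$, the pressure $p$ and the stress $\sigma$ satisfy Biot's quasi-static equations
\begin{gather*}
\sigma=2Ge(\bu)+\Big(\frac{2\nu G}{1-2\nu}\dv\bu-\alpha p\Big)I,\qquad \dv\sigma=0,\\
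\p_t(\gamma_Gp+\alpha\dv\bu)-\frac k\eta\Delta p=0 .
\end{gather*}
Here $e(\bu)$ is the symmetric gradient, $G$ the shear modulus, $\nu$ the drained Poisson ratio, $\alpha$ the effective stress coefficient, $1/\gamma_G$ Biot's modulus, $k$ the permeability and $\eta$ the viscosity. The unit of time is the transversal Terzaghi time $\eta\ell^2/(4kG)$.

Two facts stand in the way of a direct comparison with the plate solution.
\begin{enumerate}
\item The limit pressure diffuses only vertically. It and the limit transverse strain are merely square integrable in the horizontal variables, so they cannot be inserted into the three-dimensional equations. We project both on the Dirichlet eigenfunctions of the mid-surface with eigenvalue at most $1/\ep$. This one projection supplies the missing derivatives and also preserves the clamping.
\item The limit stress is in equilibrium only against Kirchhoff-Love test fields. We do not construct shear stresses to restore the equilibrium. The defect is a functional independent of $\ep$, and a duality argument shows that its norm, dual to the scaled energy, tends to zero.
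\end{enumerate}

Several ingredients are borrowed. The scaling and the model are those of \cite{MM}. So is the transverse corrector, except that the projection replaces the boundary cutoff used there; in elasticity such a corrector goes back to \cite{Morg}. Eliminating the displacement to get a parabolic equation for the pressure is classical, see Showalter \cite{Show}. The duality argument is the usual one for penalized linear constraints, in the spirit of \cite{Lions}. Deducing convergence from stability and consistency is the principle of Lax and Trotter, which Licht and collaborators have applied to plates in its semigroup form, see e.g.\ \cite{TOL}. What is new here is the choice of comparison functions, with which these tools suffice. No result of the works just cited is used in the proofs.

Section \ref{main} contains the equations, the basic estimate and the theorems. Section \ref{scal} transfers the problem to a fixed domain. Section \ref{cons} deals with the two points above. The convergence is proved in Sections \ref{strong} and \ref{stress}. The Appendix checks that the variational and differential forms of the plate equations agree.

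\section{Main Results}\label{main}

\subsection{Dimensionless equations}

We measure lengths in units of $L$, displacements in some unit $d$, and pressures and stresses in units of $dG/L$. We set
\[
\gamma=\gamma_GG,\qquad \lambda=\frac{2\nu}{1-2\nu},\qquad \bC e=2e+\lambda(\tr e)I .
\]
The plate becomes $\Omega^\ep=\omega\times(-\ep,\ep)$, with faces $\Sigma^{\pm\ep}=\omega\times\{\pm\ep\}$ and lateral boundary $\Gamma^\ep=\p\omega\times(-\ep,\ep)$. A prime refers to the two horizontal variables, and a tilde to the two horizontal components of a vector. The problem is
\begin{gather}
\sigma^\ep=\bC e(\bu^\ep)-\alpha p^\ep I,\qquad \dv\sigma^\ep=0\quad\mbox{in }\Omega^\ep,\label{B1}\\
\p_t(\gamma p^\ep+\alpha\dv\bu^\ep)-\ep^2\Delta p^\ep=0\quad\mbox{in }\Omega^\ep,\qquad p^\ep|_{t=0}=0,\label{B2}\\
\sigma^\ep\mathbf n=\cP^\pm_\ep:=(\ep^2\tilde\cP^\pm,\ep^3\cP_3^\pm),\qquad -\p_{x_3}p^\ep=U\quad\mbox{on }\Sigma^{\pm\ep},\label{B3}\\
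\bu^\ep=0,\qquad -\nabla p^\ep\cdot\mathbf n=V\quad\mbox{on }\Gamma^\ep .\label{B4}
\end{gather}
For a Hilbert space $Y$ we write
\[
\cH(Y)=\{f\in H^1(0,T;Y):\ f(0)=0\},\qquad \|f\|_{\cH(Y)}=\|\p_tf\|_{L^2(0,T;Y)} .
\]
Since $\max_t\|f(t)\|_Y\le\sqrt T\,\|f\|_{\cH(Y)}$, convergence in $\cH(Y)$ is uniform in time.

\begin{assumptions}\label{A}
The domain $\omega\subset\mathbb R^2$ is bounded and Lipschitz, $0<\ep\le1$, $-1<\nu<1/2$, $\gamma>0$, and
\[
\cP^\pm\in\cH(L^2(\omega)^3),\qquad U\in\cH(L^2(\omega)),\qquad V\in\cH(L^2(\p\omega)).
\]
\end{assumptions}
These assumptions hold throughout. They cover the setting of \cite{MM}, where in addition $\p\omega$ is $C^1$, the tractions are $H^1$ in space, and the data have compact support. The eigenvalues of $\bC$ on symmetric matrices are $2$ and $2(1+\nu)/(1-2\nu)$, so $\bC$ is positive definite.

Let $\cV^\ep=\{\varphi\in H^1(\Omega^\ep)^3:\varphi|_{\Gamma^\ep}=0\}$. The variational form of (\ref{B1})-(\ref{B4}) is
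\begin{gather}
\int_{\Omega^\ep}\sigma^\ep:e(\varphi)\,dx=\sum_\pm\int_{\Sigma^{\pm\ep}}\cP^\pm_\ep\cdot\varphi\,ds,\label{V1}\\
\int_{\Omega^\ep}\big(\p_t(\gamma p^\ep+\alpha\dv\bu^\ep)\zeta+\ep^2\nabla p^\ep\cdot\nabla\zeta\big)dx
=-\ep^2\!\int_{\Omega^\ep}\!U\p_{x_3}\zeta\,dx-\ep^2\!\int_{\Gamma^\ep}\!V\zeta\,ds,\label{V2}
\end{gather}
for almost every $t$ and all $\varphi\in\cV^\ep$, $\zeta\in H^1(\Omega^\ep)$.

\subsection{Existence and uniqueness for the $\ep$-problem}

The three-dimensional problem, the plate problem and the equations for the error are all instances of the following lemma.

\begin{lemma}\label{abs}
Let $X$ and $H$ be real separable Hilbert spaces with scalar products $a(\cdot,\cdot)$ and $(\cdot,\cdot)$, let $D:X\to H$ be bounded and linear, and let $\gamma>0$. Let $b$ be a symmetric nonnegative bilinear form on a dense subspace $W$ of $H$, complete for the norm $\|\zeta\|_W^2=(\zeta,\zeta)+b(\zeta,\zeta)$.

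For $F\in\cH(X')$, $m\in\cH(H)$ and $\Phi\in\cH(W')$ there is a unique pair $u\in\cH(X)$, $p\in\cH(H)\cap C([0,T];W)$ such that, for almost every $t$,
\begin{align}
a(u,\varphi)-(p,D\varphi)&=F(\varphi)\qquad\forall\varphi\in X,\label{a1}\\
\big(\p_t(\gamma p+Du-m),\zeta\big)+b(p,\zeta)&=\Phi(\zeta)\qquad\forall\zeta\in W.\label{a2}
\end{align}
With $C$ depending only on $T$, $\gamma$ and an upper bound for $\|D\|$, we have
\begin{multline}\label{est}
\|u\|_{\cH(X)}+\|p\|_{\cH(H)}+\max_t\|p(t)\|_W\\
\le C\big(\|F\|_{\cH(X')}+\|m\|_{\cH(H)}+\|\Phi\|_{\cH(W')}\big).
\end{multline}
\end{lemma}

\begin{proof}
Let $u_F\in\cH(X)$ and $r\in\cH(W)$ be the Riesz representatives of $F$ and $\Phi$. Equation (\ref{a1}) says that $u=D^*p+u_F$. Put $B=\gamma I+DD^*$, so that $\gamma\le B\le\gamma+\|D\|^2$. In terms of $q=p-r$, equation (\ref{a2}) reads
\begin{equation}\label{par}
(B\p_tq,\zeta)+b(q,\zeta)=(h,\zeta),\qquad h=r+\p_t(m-Du_F-Br),
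\end{equation}
with $q(0)=0$. The norm of $h$ in $L^2(0,T;H)$ is bounded by the right-hand side of (\ref{est}). The choice $\zeta=q$ gives uniqueness.

For existence, equip $H$ with the equivalent scalar product $(B\cdot,\cdot)$. The form $b$ is closed, nonnegative and densely defined. By the spectral theorem \cite[Theorems VIII.4 and VIII.15]{ReedSimon} we may therefore identify $H$ isometrically with a space $L^2(\mu)$ so that, for some measurable $\Lambda\ge0$,
\[
b(q,\zeta)=\int\Lambda q\zeta\,d\mu,\qquad W=\{q\in L^2(\mu):\sqrt\Lambda\,q\in L^2(\mu)\}.
\]
Then (\ref{par}) becomes the scalar equation $\p_tq+\Lambda q=g$, where $g=B^{-1}h$. It is solved by $q(t)=\int_0^te^{-\Lambda(t-s)}g(s)\,ds$. Multiplying it by $2\p_tq$ gives, $\mu$-almost everywhere and for all $t$,
\[
\int_0^t|\p_tq|^2ds+\Lambda\,q(t)^2\le\int_0^t|g|^2ds .
\]
Integration with respect to $\mu$ bounds $\|q\|_{\cH(H)}+\sup_t\|q(t)\|_W$ by $C\|h\|_{L^2(0,T;H)}$, and dominated convergence gives $q\in C([0,T];W)$. Now (\ref{est}) follows from $p=q+r$ and $u=D^*p+u_F$.
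\end{proof}

We recall Korn's inequality: on a bounded Lipschitz domain, $\|\varphi\|_{H^1}\le C\|e(\varphi)\|_{L^2}$ for all fields $\varphi\in H^1$ that vanish on a given boundary part of positive area.

\begin{proposition}\label{ex3}
Problem (\ref{V1})-(\ref{V2}) has a unique solution with $\bu^\ep\in\cH(\cV^\ep)$ and $p^\ep\in\cH(L^2(\Omega^\ep))\cap C([0,T];H^1(\Omega^\ep))$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{abs} with $X=\cV^\ep$, $H=L^2(\Omega^\ep)$, $W=H^1(\Omega^\ep)$, $D=\alpha\dv$, $a(\bu,\varphi)=\int\bC e(\bu):e(\varphi)$ and $b(p,\zeta)=\ep^2\int\nabla p\cdot\nabla\zeta$. The space $X$ is complete by Korn's inequality.
\end{proof}

\subsection{Convergence results}

Let $\Omega=\omega\times(-1,1)$, with variable $y=(y',y_3)$ and $\p_j=\p/\p y_j$. We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the scalar product and the norm of $L^2=L^2(\Omega)$, also for vectors and matrices. We set
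\[
W_0=\{\zeta\in L^2:\p_3\zeta\in L^2\},\qquad \beta=\alpha\,\frac{1-2\nu}{1-\nu},\qquad c=\gamma+\frac{\alpha\beta}2\ge\gamma .
\]
The in-plane displacement $\tilde\bw^0=(w_1^0,w_2^0)$ and the mean pressure $\pi_m$ solve
\begin{gather}
c\,\pi_m+\beta\dv'\tilde\bw^0=0\quad\mbox{in }\omega,\label{P1}\\
-\Delta'\tilde\bw^0-\frac{1+\nu}{1-\nu}\nabla'\dv'\tilde\bw^0+\beta\nabla'\pi_m=\frac12(\tilde\cP^++\tilde\cP^-)\quad\mbox{in }\omega.\label{P2}
\end{gather}
The pressure fluctuation $\pi_w$, with $\int_{-1}^1\pi_w\,dy_3=0$, and the deflection $w_3^0$ solve
\begin{gather}
c\,\p_t\pi_w-\p_3^2\pi_w-\beta y_3\Delta'\p_tw_3^0=0\quad\mbox{in }\Omega,\qquad \p_3\pi_w|_{y_3=\pm1}=-U,\label{P3}\\
\frac{4}{3(1-\nu)}(\Delta')^2w_3^0+\beta\Delta'\!\int_{-1}^1\!y_3\pi_w\,dy_3=\cP_3^++\cP_3^-+\dv'(\tilde\cP^+-\tilde\cP^-)\ \mbox{ in }\omega.\label{P4}
\end{gather}
Equations (\ref{P2}) and (\ref{P4}) hold in the sense of distributions, and (\ref{P3}) holds in variational form with test functions in $W_0$.

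\begin{proposition}\label{ex2}
Problem (\ref{P1})-(\ref{P4}) has a unique solution with $\tilde\bw^0\in\cH(H_0^1(\omega)^2)$, $w_3^0\in\cH(H_0^2(\omega))$, $\pi_m\in\cH(L^2(\omega))$ and $\pi_w\in\cH(L^2)\cap C([0,T];W_0)$.
\end{proposition}
\begin{proof}
See Proposition \ref{exlim} and the Appendix.
\end{proof}

\begin{remark}
In the arXiv version of \cite{MM}, the face values on the right-hand side of the bending equation are misprinted. Equation (\ref{P4}) is the one given by the variational form obtained there. The solution classes in Propositions \ref{ex3} and \ref{ex2} contain those of \cite{MM}, so by uniqueness the theorems below concern the same functions.
\end{remark}

The limit transverse strain is
\begin{equation}\label{E}
E=\frac\beta2(\pi_m+\pi_w)-\frac\nu{1-\nu}\big(\dv'\tilde\bw^0-y_3\Delta'w_3^0\big).
\end{equation}
In the two theorems, functions of $y$ are evaluated at $y=(x',x_3/\ep)$, and $f^\ep\simeq0$ means that
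\[
\lim_{\ep\to0}\ \max_{0\le t\le T}\ \frac1{|\Omega^\ep|}\int_{\Omega^\ep}|f^\ep|^2\,dx=0 .
\]

\begin{theorem}\label{th1}
{\bf (Displacement and pressure, \cite[Theorem 1]{MM})} Under Assumptions \ref{A} we have, for $i,j\in\{1,2\}$,
\begin{gather}
\frac1\ep\p_{x_3}u_3^\ep-E\simeq0,\qquad \frac1\ep e_{j3}(\bu^\ep)\simeq0,\label{C1}\\
\frac1\ep e_{ij}(\bu^\ep)-e_{ij}(\tilde\bw^0)+\frac{x_3}\ep\p_i\p_jw_3^0\simeq0,\label{C2}\\
\frac{u_j^\ep}\ep-w_j^0+\frac{x_3}\ep\p_jw_3^0\simeq0,\qquad u_3^\ep-w_3^0\simeq0,\label{C3}\\
\frac{p^\ep}\ep-\pi_m-\pi_w\simeq0,\qquad \nabla'p^\ep\simeq0,\qquad \p_{x_3}p^\ep-\p_3\pi_w\simeq0 .\label{C4}
\end{gather}
\end{theorem}
\begin{proof}
By the change of variables (\ref{scaling})-(\ref{dict}), these are the components of the convergences in Proposition \ref{conv}.
\end{proof}

\begin{theorem}\label{th2}
{\bf (Stress, \cite[Theorem 2]{MM})} Under Assumptions \ref{A} we have
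\begin{gather*}
\frac{\sigma_{ij}^\ep}\ep-2e_{ij}(\tilde\bw^0)+2\frac{x_3}\ep\p_i\p_jw_3^0+2E\delta_{ij}\simeq0,\qquad i,j=1,2,\\
\frac{\sigma_{j3}^\ep}\ep\simeq0,\qquad j=1,2,3 .
\end{gather*}
\end{theorem}
\begin{proof}
This is Proposition \ref{convs}, written in the variable $x$.
\end{proof}

\section{The scaled problem}\label{scal}

With $y=(x',x_3/\ep)$ we define on $\Omega$
\begin{equation}\label{scaling}
\bw(\ep)=(\tilde\bu^\ep/\ep,\ u_3^\ep),\qquad \pi(\ep)=p^\ep/\ep .
\end{equation}
The scaled gradient is $\nabla^\ep=(\ep\nabla',\p_3)$. The scaled strain is the symmetric matrix with entries
\[
e^\ep_{ij}(\varphi)=e_{ij}(\varphi),\quad e^\ep_{j3}(\varphi)=\ep^{-1}e_{j3}(\varphi),\quad e^\ep_{33}(\varphi)=\ep^{-2}e_{33}(\varphi),\qquad i,j=1,2.
\]
By the chain rule,
\begin{equation}\label{dict}
\frac{e(\bu^\ep)}\ep=e^\ep(\bw(\ep)),\qquad \nabla p^\ep=\nabla^\ep\pi(\ep),\qquad \frac{dx}{|\Omega^\ep|}=\frac{dy}{|\Omega|}.
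\end{equation}
Let $\Gamma=\p\omega\times(-1,1)$, $\cV=\{\varphi\in H^1(\Omega)^3:\varphi|_\Gamma=0\}$ and $\cL(\varphi)=\sum_\pm\int_\omega\cP^\pm\cdot\varphi(y',\pm1)\,dy'$. Equations (\ref{V1})-(\ref{V2}) become, for all $\varphi\in\cV$ and $\zeta\in H^1(\Omega)$,
\begin{gather}
\la\bC e^\ep(\bw(\ep))-\alpha\pi(\ep)I,\ e^\ep(\varphi)\ra=\cL(\varphi),\label{S1}\\
\big\la\p_t\big(\gamma\pi(\ep)+\alpha\tr e^\ep(\bw(\ep))\big),\zeta\big\ra+\la\nabla^\ep\pi(\ep),\nabla^\ep\zeta\ra
=-\la U,\p_3\zeta\ra-\ep\!\int_\Gamma V\zeta\,ds.\label{S2}
\end{gather}

Let $X_\ep$ be $\cV$ with the scalar product $\la\bC e^\ep(\cdot),e^\ep(\cdot)\ra$, and let $W_\ep$ be $H^1(\Omega)$ with $\|\zeta\|_{W_\ep}^2=\|\zeta\|^2+\|\nabla^\ep\zeta\|^2$. From now on $C$ does not depend on $\ep$. Korn's inequality on the fixed domain $\Omega$ gives
\begin{equation}\label{korn}
\|\varphi\|_{H^1(\Omega)}\le C\|e(\varphi)\|,\qquad \|e(\varphi)\|\le\|e^\ep(\varphi)\|\le C\|\varphi\|_{X_\ep}.
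\end{equation}
In particular $D=\alpha\tr e^\ep:X_\ep\to L^2$ is bounded uniformly in $\ep$. Hence estimate (\ref{est}), for $X_\ep$, $L^2$, $W_\ep$, this $D$ and $b=\la\nabla^\ep\cdot,\nabla^\ep\cdot\ra$, holds with {\it a constant independent of $\ep$}.

The plate problem has the same structure on the closed subspace
\[
\cV_{KL}=\{\varphi\in\cV:\ e_{13}(\varphi)=e_{23}(\varphi)=e_{33}(\varphi)=0\}.
\]
For all $\varphi\in\cV_{KL}$ and $\zeta\in W_0$ we require
\begin{gather}
2\la e(\bw^*),e(\varphi)\ra+\Big\la\frac{2\nu}{1-\nu}\dv\bw^*-\beta\pi^0,\ \dv\varphi\Big\ra=\cL(\varphi),\label{L1}\\
\la\p_t(c\,\pi^0+\beta\dv\bw^*),\zeta\ra+\la\p_3\pi^0,\p_3\zeta\ra=-\la U,\p_3\zeta\ra.\label{L2}
\end{gather}
The Appendix shows that this is (\ref{P1})-(\ref{P4}), with
\begin{equation}\label{KL}
\bw^*=(\tilde\bw^0-y_3\nabla'w_3^0,\ w_3^0),\qquad \pi^0=\pi_m+\pi_w .
\end{equation}

\begin{proposition}\label{exlim}
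Problem (\ref{L1})-(\ref{L2}) has a unique solution with $\bw^*\in\cH(\cV_{KL})$ and $\pi^0\in\cH(L^2)\cap C([0,T];W_0)$.
\end{proposition}
\begin{proof}
On $\cV_{KL}$ we have $(\dv\varphi)^2\le2|e(\varphi)|^2$. Since $2+\frac{4\nu}{1-\nu}>0$, the form $a(\bw,\varphi)=2\la e(\bw),e(\varphi)\ra+\frac{2\nu}{1-\nu}\la\dv\bw,\dv\varphi\ra$ is coercive there, by (\ref{korn}). Apply Lemma \ref{abs} with $X=\cV_{KL}$, $H=L^2$, $W=W_0$, $D=\beta\dv$, $b=\la\p_3\cdot,\p_3\cdot\ra$, and with $c$ in place of $\gamma$.
\end{proof}

By (\ref{E}) and (\ref{KL}), $E=\frac\beta2\pi^0-\frac\nu{1-\nu}\dv\bw^*\in\cH(L^2)$. The limit strain and stress are
\[
e^0=e(\bw^*)+E\,\be^3\otimes\be^3,\qquad \sigma^0=\bC e^0-\alpha\pi^0I .
\]
Since $2+\lambda=2(1-\nu)/(1-2\nu)$, the definition of $E$ means that $(2+\lambda)E=\alpha\pi^0-\lambda\dv\bw^*$, that is, $\lambda\tr e^0-\alpha\pi^0=-2E$. Using this and $\tr e^0=\dv\bw^*+E$, we get
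\begin{equation}\label{alg}
\sigma^0=2e(\bw^*)-2E\operatorname{diag}(1,1,0),\qquad \gamma\pi^0+\alpha\tr e^0=c\,\pi^0+\beta\dv\bw^* .
\end{equation}
The third row and column of $\sigma^0$ vanish. Therefore the defect of equilibrium
\begin{equation}\label{R}
R(\varphi):=\cL(\varphi)-\la\sigma^0,e^\ep(\varphi)\ra=\cL(\varphi)-\la\sigma^0,e(\varphi)\ra,\qquad\varphi\in\cV,
\end{equation}
does not depend on $\ep$. It belongs to $\cH(\cV')$, and by (\ref{alg}) equation (\ref{L1}) says precisely that $R$ vanishes on $\cV_{KL}$.

\section{Consistency of the plate equations as $\ep\to0$}\label{cons}

\begin{lemma}\label{dual}
If $R\in\cH(\cV')$ vanishes on $\cV_{KL}$ at all times, then $\|R\|_{\cH(X_\ep')}\to0$ as $\ep\to0$.
\end{lemma}
\begin{proof}
The space $\cV_{KL}$ is the kernel of the bounded operator
\[
S:\cV\to L^2(\Omega)^3,\qquad S\varphi=(e_{13}(\varphi),e_{23}(\varphi),e_{33}(\varphi)).
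\]
So a functional $\rho\in\cV'$ that vanishes on $\cV_{KL}$ lies in the closure of the range of $S^*$. Thus for every $\delta>0$ there is $\tau\in L^2(\Omega)^3$ with $\|\rho-S^*\tau\|_{\cV'}\le\delta$. Since $\|S\varphi\|\le\ep\|e^\ep(\varphi)\|$, (\ref{korn}) gives
\[
|\rho(\varphi)|\le\delta\|\varphi\|_{H^1(\Omega)}+\|\tau\|\,\|S\varphi\|\le C(\delta+\ep\|\tau\|)\,\|\varphi\|_{X_\ep}.
\]
Letting first $\ep\to0$ and then $\delta\to0$, we find $\|\rho\|_{X_\ep'}\to0$. Also $\|\rho\|_{X_\ep'}\le C\|\rho\|_{\cV'}$. Take $\rho=\p_tR(t)$ and use dominated convergence in $t$.
\end{proof}

Let $(\phi_n)\subset H_0^1(\omega)$ be an orthonormal basis of $L^2(\omega)$ with $-\Delta'\phi_n=\mu_n\phi_n$ and $\mu_n\to\infty$. For $q\in L^2$ we define the finite sum
\[
(J_\ep q)(y)=\sum_{\mu_n\le1/\ep}q_n(y_3)\,\phi_n(y'),\qquad q_n(y_3)=\int_\omega q(y',y_3)\phi_n(y')\,dy' .
\]

\begin{lemma}\label{proj}
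The operator $J_\ep$ is an orthogonal projection in $L^2$, and:
\begin{enumerate}
\item[(i)] $\|\ep\nabla'J_\ep q\|\le\sqrt\ep\,\|q\|$;
\item[(ii)] if $q\in W_0$, then $J_\ep q\in H^1(\Omega)$, $J_\ep q=0$ on $\Gamma$ and $\p_3J_\ep q=J_\ep\p_3q$;
\item[(iii)] if $q$ belongs to $\cH(L^2)$, or to $C([0,T];L^2)$, then $J_\ep q\to q$ in that space.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|q\|^2=\sum_n\int|q_n|^2dy_3$ and $\|\nabla'J_\ep q\|^2=\sum_{\mu_n\le1/\ep}\mu_n\int|q_n|^2dy_3$. This gives the first assertion and (i), and shows that $J_\ep q\to q$ for each $q\in L^2$. If $q\in W_0$, then $q_n\in H^1(-1,1)$ and $\p_3q_n=(\p_3q)_n$, which gives (ii). In $\cH(L^2)$, (iii) follows by dominated convergence. In $C([0,T];L^2)$ it holds because contractions that converge pointwise converge uniformly on the compact set $q([0,T])$.
\end{proof}

For the lateral flux we apply the trace inequality $\|f\|_{L^1(\p\omega)}\le C\|f\|_{W^{1,1}(\omega)}$ to $f=\zeta(\cdot,y_3)^2$ and integrate in $y_3$. This gives $\int_\Gamma\zeta^2\le C(\|\zeta\|^2+\|\zeta\|\,\|\nabla'\zeta\|)\le C\ep^{-1}\|\zeta\|_{W_\ep}^2$. Hence
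\begin{equation}\label{lat}
\Big|\ep\int_\Gamma v\,\zeta\,ds\Big|\le C\sqrt\ep\,\|v\|_{L^2(\p\omega)}\|\zeta\|_{W_\ep}\qquad\mbox{for }v\in L^2(\p\omega).
\end{equation}

\section{Strong convergence}\label{strong}

\begin{proposition}\label{conv}
As $\ep\to0$,
\begin{gather}
e^\ep(\bw(\ep))\to e^0\ \mbox{ and }\ \pi(\ep)\to\pi^0\ \mbox{ in }\cH(L^2),\qquad \bw(\ep)\to\bw^*\ \mbox{ in }\cH(\cV),\label{K1}\\
\nabla^\ep\pi(\ep)\to(0,0,\p_3\pi^0)\quad\mbox{in }C([0,T];L^2).\label{K2}
\end{gather}
\end{proposition}

\begin{proof}
We compare $\{\bw(\ep),\pi(\ep)\}$ with $\{\bz_\ep,J_\ep\pi^0\}$, where
\[
\bz_\ep=\bw^*+\ep^2(J_\ep\theta)\,\be^3,\qquad \theta(y,t)=\int_0^{y_3}E(y',s,t)\,ds .
\]
Since $\theta\in\cH(W_0)$, Lemma \ref{proj} shows that $\bz_\ep\in\cH(\cV)$ and $\bz_\ep\to\bw^*$ in that space. It also shows that $J_\ep\pi^0\in\cH(L^2)\cap C([0,T];H^1(\Omega))$. The only nonzero entries of the symmetric matrix $M_\ep=e^\ep(\bz_\ep)-e^0$ are
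\[
(M_\ep)_{j3}=\frac\ep2\,\p_jJ_\ep\theta,\quad j=1,2,\qquad (M_\ep)_{33}=J_\ep E-E,
\]
so $M_\ep\to0$ in $\cH(L^2)$. Moreover $\nabla^\ep J_\ep\pi^0=(\ep\nabla'J_\ep\pi^0,\,J_\ep\p_3\pi^0)$. By Lemma \ref{proj} (i) and (iii), the pair $\{\bz_\ep,J_\ep\pi^0\}$ thus has all the limits (\ref{K1})-(\ref{K2}). In view of (\ref{korn}), it remains to prove that the differences
\[
\xi=\bw(\ep)-\bz_\ep,\qquad \kappa=\pi(\ep)-J_\ep\pi^0
\]
satisfy
\begin{equation}\label{goal}
\|\xi\|_{\cH(X_\ep)}+\|\kappa\|_{\cH(L^2)}+\max_t\|\kappa(t)\|_{W_\ep}\to0 .
\end{equation}

The stress of the comparison pair is $\sigma^0+\bC M_\ep+\alpha(\pi^0-J_\ep\pi^0)I$. Hence (\ref{S1}) and (\ref{R}) give, for all $\varphi\in\cV$,
\begin{equation}\label{err1}
\la\bC e^\ep(\xi)-\alpha\kappa I,\ e^\ep(\varphi)\ra=F_\ep(\varphi),
\end{equation}
where
\[
F_\ep(\varphi)=R(\varphi)-\la\bC M_\ep+\alpha(\pi^0-J_\ep\pi^0)I,\ e^\ep(\varphi)\ra .
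\]

Next let $\zeta\in H^1(\Omega)$ and test (\ref{L2}) with $J_\ep\zeta$. The operator $J_\ep$ is symmetric and commutes with $\p_t$ and $\p_3$. With (\ref{alg}) we obtain
\[
\la\p_tJ_\ep(\gamma\pi^0+\alpha\tr e^0),\zeta\ra+\la\p_3J_\ep\pi^0,\p_3\zeta\ra=-\la J_\ep U,\p_3\zeta\ra .
\]
We subtract this from (\ref{S2}). Since $\tr e^\ep(\bz_\ep)=\dv\bw^*+J_\ep E$ and $\tr e^0=\dv\bw^*+E$, the result is
\begin{equation}\label{err2}
\big\la\p_t\big(\gamma\kappa+\alpha\tr e^\ep(\xi)-m_\ep\big),\zeta\big\ra+\la\nabla^\ep\kappa,\nabla^\ep\zeta\ra=\Phi_\ep(\zeta),
\end{equation}
where
\begin{gather*}
m_\ep=\alpha(J_\ep\dv\bw^*-\dv\bw^*),\\
\Phi_\ep(\zeta)=\la J_\ep U-U,\p_3\zeta\ra-\la\ep\nabla'J_\ep\pi^0,\ \ep\nabla'\zeta\ra-\ep\int_\Gamma V\zeta\,ds .
\end{gather*}

Equations (\ref{err1})-(\ref{err2}) are (\ref{a1})-(\ref{a2}) for the spaces $X_\ep$, $L^2$ and $W_\ep$. Let $\|\cdot\|_\cH$ denote the norm of $\cH(L^2)$. By (\ref{korn}), Lemma \ref{proj} (i) and (\ref{lat}),
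\begin{align*}
\|F_\ep\|_{\cH(X_\ep')}&\le\|R\|_{\cH(X_\ep')}+C\|M_\ep\|_\cH+C\|J_\ep\pi^0-\pi^0\|_\cH,\\
\|m_\ep\|_\cH&=|\alpha|\,\|J_\ep\dv\bw^*-\dv\bw^*\|_\cH,\\
\|\Phi_\ep\|_{\cH(W_\ep')}&\le\|J_\ep U-U\|_\cH+\sqrt\ep\,\|\pi^0\|_\cH+C\sqrt\ep\,\|V\|_{\cH(L^2(\p\omega))}.
\end{align*}
Every term on the right tends to zero, by Lemmas \ref{dual} and \ref{proj}. The constant in (\ref{est}) is independent of $\ep$, so (\ref{goal}) follows.
\end{proof}

\begin{remark}
Suppose that the time derivatives of the data also satisfy Assumptions \ref{A}. Integration in time and uniqueness show that the solutions for these differentiated data are the time derivatives of the original solutions. Then (\ref{K1})-(\ref{K2}) hold for the time derivatives as well. Theorems \ref{th1} and \ref{th2} do not need this.
\end{remark}

\section{Convergence of the poroelastic stress}\label{stress}

\begin{proposition}\label{convs}
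As a function of $y$ and $t$, the stress satisfies
\[
\frac{\sigma^\ep}\ep\to2e(\bw^*)-2E\operatorname{diag}(1,1,0)\quad\mbox{in }\cH(L^2).
\]
\end{proposition}
\begin{proof}
By (\ref{dict}), $\sigma^\ep/\ep=\bC e^\ep(\bw(\ep))-\alpha\pi(\ep)I$. This tends to $\sigma^0$ by (\ref{K1}), and $\sigma^0$ is given by (\ref{alg}).
\end{proof}

\section{Appendix: The plate equations in differential form}

We check that (\ref{L1})-(\ref{L2}) is equivalent to (\ref{P1})-(\ref{P4}).

Let $\varphi\in\cV_{KL}$. From $e_{33}(\varphi)=0$ we get $\varphi_3=g_3(y')$. Then $e_{j3}(\varphi)=0$ gives $\tilde\varphi=\tilde g(y')-y_3\nabla'g_3$. Integration in $y_3$ against the weight $1$ or $y_3$ maps the components of fields in $\cV$ continuously into $H_0^1(\omega)$. Hence $\tilde g$, $g_3$ and $\nabla'g_3$ have components in $H_0^1(\omega)$. On a Lipschitz domain, the conditions on $g_3$ mean that $g_3\in H_0^2(\omega)$. Conversely, each $(\tilde g,g_3)\in H_0^1(\omega)^2\times H_0^2(\omega)$ defines an element of $\cV_{KL}$, so the two spaces are isomorphic.

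This gives the form (\ref{KL}) of $\bw^*$, and $\dv\bw^*=\dv'\tilde\bw^0-y_3\Delta'w_3^0$. Put $\pi_m=\frac12\int_{-1}^1\pi^0dy_3$ and $\pi_w=\pi^0-\pi_m$.

With $\varphi=(\tilde g,0)$, equation (\ref{L1}) is
\[
2\int_\omega\Big(2e(\tilde\bw^0):e(\tilde g)+\Big(\frac{2\nu}{1-\nu}\dv'\tilde\bw^0-\beta\pi_m\Big)\dv'\tilde g\Big)dy'=\int_\omega(\tilde\cP^++\tilde\cP^-)\cdot\tilde g\,dy',
\]
which is the weak form of (\ref{P2}). Now take $\varphi=(-y_3\nabla'g_3,g_3)$. We use $\int_{-1}^1y_3^2dy_3=2/3$ and the identity $\int_\omega\sum_{i,j}\p_i\p_jw_3^0\,\p_i\p_jg_3=\int_\omega\Delta'w_3^0\,\Delta'g_3$, valid in $H_0^2(\omega)$. Equation (\ref{L1}) becomes
\begin{multline*}
\int_\omega\Big(\frac4{3(1-\nu)}\Delta'w_3^0+\beta\int_{-1}^1y_3\pi_w\,dy_3\Big)\Delta'g_3\,dy'\\
=\int_\omega\big((\cP_3^++\cP_3^-)g_3-(\tilde\cP^+-\tilde\cP^-)\cdot\nabla'g_3\big)dy',
\end{multline*}
which is the weak form of (\ref{P4}). These two families of test fields span $\cV_{KL}$.

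With $\zeta=\zeta(y')$, equation (\ref{L2}) gives $\p_t(c\,\pi_m+\beta\dv'\tilde\bw^0)=0$. Since the initial values vanish, this is (\ref{P1}). Given (\ref{P1}), equation (\ref{L2}) is equivalent to
\[
\la c\,\p_t\pi_w-\beta y_3\Delta'\p_tw_3^0,\ \zeta\ra+\la\p_3\pi_w+U,\ \p_3\zeta\ra=0\qquad\forall\zeta\in W_0,
\]
which is the variational form of (\ref{P3}).

\end{document}
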